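\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rough}{Rough Version of the Criterion}
\theoremstyle{definition}
\newtheorem*{conventions}{Basic Conventions}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hinv}{\mathbb{H}_{\mathrm{inv}}}
\newcommand{\Exc}{\mathsf{Exc}}
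\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sm}{\mathsf{m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The exact range of the vanishing theorem]{The Exact Range of the Vanishing Theorem for Quantum Hamiltonian Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected reductive group $G$ act on a smooth affine variety $W$. McGerty and Nevins gave a sufficient condition on the twist under which equivariant twisted $\D$-modules with unstable singular support have no invariants. We give a necessary and sufficient condition. When $W$ is a representation with flat moment map, it is the vanishing of one rational function, computed from the roots of $G$ and the weights of $W$, and the twists that fail it form a union of rational hyperplanes. Without flatness, it is the vanishing of the invariant cohomology of a Koszul complex on the boundary of a compactification of $G$. The case of general $W$ reduces to slice representations.
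\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Introduction}
Let a connected reductive group $G$ act on a smooth affine complex variety $W$. Each character $c$ of $\fg=\operatorname{Lie}(G)$ determines a category of twisted equivariant $\D$-modules on $W$, and taking invariants turns these into modules over the quantum Hamiltonian reduction at $c$. Each character $\chi$ of $G$ determines an unstable locus in $T^*W$. A basic question in microlocalization theory is whether the modules microsupported in that locus are killed by taking invariants.

McGerty and Nevins \cite{MN1} proved that they are, provided $c$ avoids certain hyperplanes attached to the Kirwan--Ness strata. Their condition is effective, but in general it is not necessary \cite[\S1.4]{Lo2}. Finer localization results are known in special families, including tori \cite{MVdB,BKu}, Gieseker varieties \cite{Lo1}, and quivers of finite and affine type $A$ \cite{Lo2}. A conjectural picture for quiver varieties appears in \cite{BL}. We know of no earlier necessary and sufficient condition for the vanishing theorem that applies to arbitrary $G$ and $W$. This paper provides one.

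\begin{rough}
Suppose $W$ is a representation with flat moment map. To each rational twist $c$ one attaches a finite signed sum $J_c(q)$ of Molien--Weyl integrals. The vanishing theorem holds at $c$ if and only if $J_c=0$. The twists at which it fails form a union of rational hyperplanes, so this test decides every complex twist as well.
\end{rough}

No smoothness of the GIT quotient and no genericity of $\chi$ is assumed.

\subsection{Precise Statement of Results}
We follow the conventions of \cite{MN1}. The canonical bundle of $W$ is trivialized, $G$ acts on it through a character $\gamma$, and $\rho=\frac12d\gamma$. Write $\D=\D(W)$, and let $\tilde\xi\in\D$ be the derivative of the action on functions in the direction $\xi\in\fg$. Let $\fc=(\fg/[\fg,\fg])^*$, with the rational structure given by the characters of $G$. For $c\in\fc$, an object of $(\D,G,c)$-mod is a $\D$-module with a compatible rational $G$-action whose derivative is $\xi\mapsto\tilde\xi+(\rho+c)(\xi)$. The object
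\[
M_c=\D\big/\textstyle\sum_\xi\D\,\big(\tilde\xi+(\rho+c)(\xi)\big)
\]
represents $M\mapsto M^G$, and $M_c(\chi^\ell)$ denotes the object representing $\Hom_G(\chi^\ell,-)$. The conclusions of \cite[Theorem 1.1]{MN1} are:
\begin{enumerate}
\item[(i)] every object $M$ with $\chi$-unstable singular support has $M^G=0$;
\item[(ii)] for all sufficiently divisible\footnote{In \cite{MN1} this is stated for all $\ell\ll0$. Some divisibility is needed in general, since semistable points can have nontrivial stabilizers.} $\ell<0$, evaluation gives a split surjection $M_c(\chi^\ell)\otimes V_\ell\to M_c$ for some finite-dimensional $V_\ell\subset\Hom(M_c(\chi^\ell),M_c)$.
\end{enumerate}
These are equivalent (Lemma \ref{lem:Qn}). We call $c$ \emph{exceptional} if they fail, and write $\Exc\subseteq\fc$ for the set of exceptional twists.

Suppose first that $W$ is a representation, with weights $w_1,\dots,w_d$ for a maximal torus $\mathsf T$ of rank $r$. For a cocharacter $\beta$, put
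\[
\Delta(\beta)=\frac12\sum_i|w_i(\beta)|-\sum_{\alpha(\beta)>0}\alpha(\beta),
\]
where $\alpha$ runs over roots. This is the shift of \cite{MN1}. A rational fan of strictly convex cones is \emph{adapted} if its support is the dominant chamber and no $w_i$ changes sign on any cone. We identify rays with their primitive generators. If the moment map $\mu\colon T^*W\to\fg^*$ is flat, then the $w_i$ span, and the hyperplanes $w_i^\perp$ cut out an adapted fan $\Sigma_W$.

Fix an adapted fan. For a cone $\sigma$, let $\Phi^+_\sigma$ and $\Phi^0_\sigma$ be the sets of roots that are positive, respectively zero, on its relative interior. Let $\Psi^+_\sigma$ and $\Psi^0_\sigma$ be the corresponding multisets of weights of $W\oplus W^*$, and let $\mathsf W_\sigma$ be the Weyl group of $\Phi^0_\sigma$. Define power series in $q$ by
\[
K_\sigma=\frac{\prod_{\alpha\in\Phi^+_\sigma}(1-e^\alpha)(1-q^2e^\alpha)}{\prod_{w\in\Psi^+_\sigma}(1-qe^w)},\qquad
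\sm_\sigma=\frac{(1-q^2)^r}{|\mathsf W_\sigma|}\,
\frac{\prod_{\alpha\in\Phi^0_\sigma}(1-e^\alpha)(1-q^2e^\alpha)}{\prod_{w\in\Psi^0_\sigma}(1-qe^w)}.
\]
For a linear function $\eta$ on $\sigma$, let $K_\sigma^\eta$ be the sum of the terms of $K_\sigma$ whose exponent restricts to $\eta$. This is a finite sum. Let $\|K^\eta_\sigma\|^2$ be the coefficient of $e^0$ in $K^\eta_\sigma\,\overline{K^\eta_\sigma}\,\sm_\sigma$, where $\overline{e^\nu}=e^{-\nu}$ and $\bar q=q$. It is a Molien--Weyl integral, hence a rational function of $q$. For rational $c$, set
\begin{equation}\label{eq:J}
J_c(q)=\sum_{\sigma}(-1)^{\dim\sigma-1}\sum_\eta\|K_\sigma^\eta\|^2 .
\end{equation}
The inner sum is over those $\eta$ such that
\begin{itemize}
\item $\Delta(\beta)+\eta(\beta)\le c(\beta)$ for every ray $\beta$ of $\sigma$;
\item equality holds for at least one ray, and only for rays with $\chi(\beta)<0$.
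\end{itemize}
Only finitely many terms are nonzero, and $J_c$ does not depend on the fan (Proposition \ref{prop:euler}).

\begin{thm}\label{thm:flat}
Let $W$ be a representation of $G$ with flat moment map.
\begin{enumerate}
\item For rational $c$, conclusions \textup{(i)} and \textup{(ii)} hold if and only if $J_c=0$. Moreover, $J_c/(1-q^2)$ is a power series with nonnegative integer coefficients.
\item $\Exc$ is a union of hyperplanes of the form $\{c(\beta)=\Delta(\beta)+k\}$, where $\beta$ is a ray of $\Sigma_W$ with $\chi(\beta)<0$ and $k\in\Z_{\ge0}$.
\end{enumerate}
\end{thm}

Thus a hyperplane in this list is exceptional if and only if $J_c\neq0$ at a rational point of it that lies on no other hyperplane in the list. Flatness is also assumed in the applications of \cite{MN1}. The proof of $t$-exactness in \cite[\S7.4]{MN1} uses only (i), so it applies to every $c\notin\Exc$.

Without flatness, we use a graded Koszul complex $\sC_c$ on the boundary of a toroidal compactification of $G$. It is defined in Section \ref{sec:hodge}, and it depends on $c$ only through finitely many integer parts.

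\begin{thm}\label{thm:general}
Let $W$ be any representation of $G$. Then $\Exc$ is a locally finite union of rational affine subspaces. A rational $c$ is exceptional if and only if $\HH^\bullet(\sC_c)^{G\times G}\ne0$. The graded Euler characteristic of this space is $J_c$.
\end{thm}

Finally, let $W$ be any smooth affine variety as above. For $x\in W$ with closed orbit, let $N_x=T_xW/\fg x$ be the slice representation of the stabilizer $G_x$. Up to conjugacy there are finitely many of these.

\begin{thm}\label{thm:affine}
A twist $c$ is exceptional for $(G,W,\chi)$ if and only if, for some $x$ with closed orbit, its restriction is exceptional for $(G_x^\circ,N_x,\chi|_{G_x^\circ})$. If $\mu$ is flat, so are the moment maps of the slices. In that case Theorem \ref{thm:flat} determines $\Exc$, which is a union of rational hyperplanes.
\end{thm}

Two questions are left open. First, when $\mu$ is not flat we show that $J_c\ne0$ makes $c$ exceptional, but we do not know the converse, so the exact criterion there is cohomological rather than numerical. Second, \cite{MN1} also proves (i) for non-affine $W$ equipped with a Kirwan--Ness stratification, and we do not treat that case. The examples of Section \ref{sec:examples} show that the condition of \cite{MN1} excludes infinitely many non-exceptional twists, and that $\Exc$ need not be a union of hyperplanes when $\mu$ is not flat.

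\subsection{Methods}
We compactify the group instead of stratifying $T^*W$. The module $M_c$ is computed by a logarithmic de Rham complex on a toroidal compactification of $G$ (Section \ref{sec:log}). Lowering the pole order along the boundary divisors on which $\chi$ has a pole produces the largest unstable quotient of $M_c$ (Section \ref{sec:quotient}). Saito's strictness theorem then replaces $\D$-modules by coherent sheaves (Section \ref{sec:hodge}), whose Euler characteristic is $J_c$ (Section \ref{sec:euler}). For flat $\mu$, a deformation in the direction of $\chi$ rules out cancellation, as in Jantzen's sum formula (Section \ref{sec:main}).

Several ingredients have precedents. Projections onto unstable $\D$-modules are constructed by other means in \cite{MN2}. Compactifications of groups are used to study Jacquet functors in \cite{CY,BG}, and to build kernels for variation of GIT in \cite{BDF}. The idea that Hodge filtrations jump with the twist, with jumps governed by $j_!$ and $j_*$, is taken from Davis and Vilonen \cite{DV}. Formula \eqref{eq:h} has the shape of Arthur's truncation \cite{A}.

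\section{Preliminaries}

\begin{conventions}
We work over $\C$. A point of $T^*W$ is \emph{unstable} if it is a zero of every function $f$ satisfying $f(gv)=\chi(g)^nf(v)$ with $n>0$. Such a semi-invariant $f$ is $\chi^{-n}$-isotypic. If $\chi(\beta)<0$ and $\lim_{t\to0}\beta(t)v$ exists, then $v$ is unstable. An object of $(\D,G,c)$-mod is \emph{unstable} if its finitely generated subobjects have unstable singular support.
\end{conventions}

\subsection{Unstable Modules}
In this subsection $G$ may be disconnected.

\begin{lemma}\label{lem:types}
A finitely generated object $M$ is unstable if and only if, for each finite-dimensional representation $R$, we have $\Hom_G(R\otimes\chi^{-n},M)=0$ for $n\gg0$.
\end{lemma}

\begin{proof}
Choose a $G$-stable good filtration and replace $M$ by $\gr M$. The sum of these spaces over $n\geq0$ is a finitely generated graded module over the finitely generated ring of semi-invariants. If $M$ is unstable, the generators of positive weight act nilpotently, so this module vanishes in large degrees. Conversely, let $R$ generate $\gr M$ and let $f$ be a semi-invariant of weight $\chi^m$, $m>0$. Then $f^kR$ is a quotient of $R\otimes\chi^{-km}$, so it vanishes for $k\gg0$.
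\end{proof}

In particular, all the filtrations of $\D$ allowed in \cite{MN1} give the same unstable modules. Let $Q_n$ be the quotient of $M_c$ by the submodule generated by its $\chi^{-n}$-isotypic part.

\begin{lemma}\label{lem:Qn}
If \textup{(i)} holds, then $Q_n=0$ for all sufficiently divisible $n>0$. If \textup{(i)} fails, then $Q_n\ne0$ for all $n\gg0$. Consequently \textup{(i)} and \textup{(ii)} are equivalent.
\end{lemma}

\begin{proof}
For sufficiently divisible $n$, the semi-invariants of weight $\chi^n$ cut out the unstable locus. They are spanned by symbols of $\chi^{-n}$-isotypic operators, and these operators kill the generator of $Q_n$. So $Q_n$ is unstable and generated by an invariant, which proves the first claim. If (i) fails, $M_c$ has a nonzero unstable quotient. By Lemma \ref{lem:types}, this is a quotient of $Q_n$ for $n\gg0$. Finally, $Q_n$ is the cokernel of the full evaluation map for $\ell=-n$, and $M_c$ is finitely generated and projective.
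\end{proof}

\subsection{Toroidal Compactifications}\label{sec:toroidal}
From now until Section \ref{sec:slices}, $G$ is connected and $W$ is a representation. Let $G\times G$ act on $G$ by $(g_1,g_2)\cdot g=g_2gg_1^{-1}$. For a cone $\sigma$, let $S_\sigma\subseteq\mathsf T$ be the subtorus it generates and $L_\sigma$ the centralizer of $S_\sigma$. Let $U^\pm_\sigma$ be the unipotent groups with roots $\pm\Phi^+_\sigma$.

Every adapted fan has a smooth refinement that defines a smooth projective $G\times G$-equivariant compactification $X$ of $G$. We fix one, and use the following facts \cite[\S2.1]{Br}, \cite[\S6.2]{BK}.
\begin{enumerate}
\item[(X1)] The boundary $\partial X$ is a simple normal crossing divisor with one component $E_\beta$ for each ray $\beta$. Its strata are the orbits $O_\sigma$, of codimension $\dim\sigma$. A character $\psi$ of $G$ has order $\psi(\beta)$ along $E_\beta$.
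\item[(X2)] The orbit $O_\sigma$ contains $x_\sigma=\lim_{t\to0}\beta(t)$, for $\beta$ in the relative interior of $\sigma$. The action identifies a neighborhood of $x_\sigma$ with the product of two opposite maximal unipotent subgroups and the affine toric variety of $\sigma$.
\item[(X3)] The stabilizer of $x_\sigma$ is $(U^+_\sigma\times U^-_\sigma)\rtimes\{(ls,l)\mid l\in L_\sigma,\ s\in S_\sigma\}$.
\end{enumerate}
Write $\cT=T_X(-\log\partial X)$ and $\Omega^k_{\log}=\bigwedge^k\cT^*$. We regard $a\in\fc$ as a closed invariant $1$-form on $G$. By (X1) it is logarithmic, with residue $a(\beta)$ along $E_\beta$.

\begin{lemma}\label{lem:ample}
There is an effective ample divisor supported on $\partial X$.
\end{lemma}

\begin{proof}
Since $\operatorname{Pic}(G)$ is finite, some very ample divisor $A_0$ is supported on $\partial X$. The $G\times G$-module $H^0(X,\cO(A_0))\subset\C[G]$ contains the matrix coefficients of some irreducible representation $R$. Then $(\dim R)A_0+\operatorname{div}(\det R)$ is effective, ample and supported on $\partial X$.
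\end{proof}

\section{The Logarithmic Complex of the Action}\label{sec:log}

\subsection{The Graph}
The graphs $\{(x,gx)\mid x\in W\}$ define an equivariant map from $G$ to the Grassmannian of $W\oplus W$. It extends over the toric variety of each cone, because no $w_i$ changes sign there. By (X2) it extends to $X$. We obtain a subbundle $\Gamma\subset X\times W\times W$, with quotient bundle $\cN$. If $W=W_+\oplus W_0\oplus W_-$ is the decomposition by sign on the relative interior of $\sigma$, the fiber of $\Gamma$ at $x_\sigma$ is
\begin{equation}\label{eq:fiber}
(W_+\times0)\oplus\operatorname{diag}(W_0)\oplus(0\times W_-).
\end{equation}

Let $\cB$ be the direct image on $X$ of the local cohomology sheaf $\mathcal H^d_\Gamma(\cO)$, twisted by the canonical bundle $\det W^*_{(2)}$ of the second copy of $W$. It is an equivariant sheaf of $\D$-bimodules with a flat connection $\nabla$ that has no poles. It carries the order filtration $F_p$, $p\geq0$, and a grading $\cB=\bigoplus_e\cB_e$ that comes from scaling $W\times W$. Each $F_p\cB_e$ is a vector bundle on $X$, and
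\begin{equation}\label{eq:grB}
\gr\cB=\Sym(\Gamma^*\oplus\cN)\otimes\det\cN\otimes\det W^*_{(2)}.
\end{equation}
Thus $\gr\cB$ is a line bundle on the total space $\Lambda=\Gamma\oplus\Gamma^\perp\subset X\times T^*W\times T^*W$.

Over $G$, the sheaf $\cB$ is free over $\cO_G\otimes\D$ on the invariant section $\kappa=\delta(y-gx)\,dy$. This is the kernel of the operator by which $g^{-1}$ acts on $\C[W]$. Hence
\begin{equation}\label{eq:kappa}
\kappa\,\theta=(g^{-1}\cdot\theta)\,\kappa\quad(\theta\in\D),\qquad
\nabla_{\xi^L}\kappa=-\tilde\xi\,\kappa\quad(\xi\in\fg),
\end{equation}
where $\xi^L$ is the left-invariant vector field.

\subsection{The Complexes}
For $c\in\fc$ and a divisor $D=\sum m_\beta E_\beta$, define a complex by
\[
\cK_c(D)^{-k}=\Omega_{\log}^{\dim G-k}(D)\otimes\cB,\qquad d_c=\nabla-(c+\rho)\wedge .
\]
Filter it by using $F_{p-k}\cB$ in cohomological degree $-k$. The complex $\gr\cK(D)$ does not depend on $c$. It is a twist of the Koszul complex on $\Lambda$ of the map $\cT\to\Gamma^*\otimes\cN$ given by the derivative of the map to the Grassmannian. We grade it by $2p+e$. Then $\Gamma^*$ and $\cN$ have degree $1$, $\cT$ has degree $2$, and each graded piece is coherent on $X$. We write $\HH^i$ for hypercohomology on $X$, and $\Hinv^i$ for its $G\times G$-invariant part.

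Let $\cK_c(\infty)$ be the union of all the $\cK_c(D)$. Its hypercohomology is computed by global sections over $G$.

\begin{lemma}\label{lem:open}
We have $\HH^0(\cK_c(\infty))^{1\times G}=M_c$. If $\mu$ is flat, then $\HH^i(\cK_c(\infty))^{1\times G}=0$ for $i\ne0$.
\end{lemma}

\begin{proof}
The $(1\times G)$-invariant sections are spanned by products of left-invariant forms with $\theta\kappa$, $\theta\in\D$. By \eqref{eq:kappa}, they form the Chevalley--Eilenberg complex of $\fg$ acting on $\D$ by right multiplication through $\tilde\xi+(c+\rho)(\xi)$. Its associated graded is the Koszul complex of $\mu$.
\end{proof}

\begin{lemma}\label{lem:strong}
For $D'\le D$, the modules $\HH^i(\cK_c(D)/\cK_c(D'))^{1\times G}$ belong to $(\D,G,c)$-mod.
\end{lemma}

\begin{proof}
The derivative of the first $G$-action is $\tilde\xi+\operatorname{Lie}_{\xi^L}$, and $\xi^L$ extends to a section of $\cT$. Cartan's formula gives $\operatorname{Lie}_{\xi^L}=(c+\rho)(\xi)+[d_c,\iota_{\xi^L}]$.
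\end{proof}

The next lemma is the usual residue argument; compare \cite[\S2]{EV}.

\begin{lemma}\label{lem:residue}
On $\cK_c(D)/\cK_c(D-E_\beta)$, multiplication by $m_\beta+(c+\rho)(\beta)$ is homotopic to zero.
\end{lemma}

\begin{proof}
If $t$ is a local equation of $E_\beta$, then $t\partial_t$ defines a global section of $\cT|_{E_\beta}$. Since $\nabla$ has no poles, $t\partial_t$ acts as zero on $\cB/t\cB$. Hence $[d_c,\iota_{t\partial_t}]=-m_\beta-(c+\rho)(\beta)$ on the quotient.
\end{proof}

\section{The Largest Unstable Quotient}\label{sec:quotient}

Let $E$ be a reduced sum of divisors $E_\beta$ with $\chi(\beta)<0$, and put
\[
\cC_c(D,E)=\cK_c(D)/\cK_c(D-E).
\]

\begin{prop}\label{prop:unstable}
For any $c$ and $D$, the modules $\HH^i(\cC_c(D,E))^{1\times G}$ are unstable. In particular, if $\Hinv^\bullet(\cC_c(D,E))\ne0$, then $c$ is exceptional.
\end{prop}

\begin{proof}
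Write $\cC=\cC_c(D,E)$. The terms of $\gr\cC$ are coherent sheaves on $\Lambda|_E$. Suppose $x_\sigma\in E_\beta\subseteq E$. By \eqref{eq:fiber}, the projection of $\Lambda_{x_\sigma}$ to the first copy of $T^*W$ is $W_+\oplus W_0\oplus W_-^*\oplus W_0^*$. The weights of $\beta$ on this space are nonnegative and $\chi(\beta)<0$, so it consists of unstable points.

Therefore the semi-invariants of positive weight on the first copy of $T^*W$ annihilate $\HH^i(\gr\cC)$. Since $X$ is projective, this module is finitely generated over $\C[T^*W\times T^*W]$. As in Lemma \ref{lem:types}, for each $R$ we get
\[
\Hom_{G\times G}\big((R\otimes\chi^{-n})\boxtimes\C,\ \HH^i(\gr\cC)\big)=0\qquad(n\gg0).
\]
The same holds for $\HH^i(\cC)$, whose associated graded is a subquotient of $\HH^i(\gr\cC)$. Lemmas \ref{lem:types} and \ref{lem:strong} finish the proof.
\end{proof}

Call a ray $\beta$ \emph{resonant} for $c$ if $(c+\rho)(\beta)\in\Z$. Say that $D$ \emph{fits} $c$ if $m_\beta=-(c+\rho)(\beta)$ for every resonant $\beta$. Let $E(c)$ be the sum of the $E_\beta$ over resonant rays with $\chi(\beta)<0$.

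By Lemma \ref{lem:residue}, the inclusion $\cK_c(D-E_\beta)\subset\cK_c(D)$ is a quasi-isomorphism unless $m_\beta=-(c+\rho)(\beta)$. In particular, if $D$ fits $c$, then $\cK_c(D)\to\cK_c(\infty)$ is a quasi-isomorphism, and $\HH^0(\cK_c(D))^{1\times G}=M_c$.

\begin{prop}\label{prop:largest}
Suppose $D$ fits $c$, and let $\cC=\cC_c(D,E(c))$. The image of $M_c$ in $\HH^0(\cC)^{1\times G}$ is the largest unstable quotient of $M_c$. Hence $c$ is exceptional if and only if $\Hinv^\bullet(\cC)\ne0$.
\end{prop}

\begin{proof}
The image is unstable by Proposition \ref{prop:unstable}. Put $D'=D-E(c)$, and let $M$ be an unstable quotient of $M_c$. We must show that the composite $\HH^0(\cK_c(D'))^{1\times G}\to M_c\to M$ is zero.

Let $\int_G\colon\C[G]\to\C$ be the invariant integral, and let $dg$ be an invariant volume form. For $\theta(g)\in\C[G]\otimes\D$, define an operator on $M$ by
\[
\pi\big(\theta(g)\,\kappa\,dg\big)(m)=\int_G\theta(g)\,g^{-1}m .
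\]
By \eqref{eq:kappa}, $\pi$ is a map of $\D$-bimodules. Since $M$ is $(G,c)$-equivariant, the image of $d_c$ produces integrals of derivatives along the fields $\xi^L$, and these vanish. So $\pi$ is defined on $\HH^0(\cK_c(\infty))$. Restricting it to $M_c$ and evaluating on the generator of $M$ gives the quotient map $M_c\to M$. It is therefore enough to show that $\pi$ kills the image of $\HH^0(\cK_c(D'))$.

By Lemma \ref{lem:ample} and Serre vanishing, applied to $\gr\cB$ on $X\times T^*W\times T^*W$, there is an effective boundary divisor $A$ such that no term of $\cK_c(D'+A)$ has higher cohomology. Let
\[
B=H^0\big(X,\Omega_{\log}^{\dim G}(D'+A)\otimes\cB\big).
\]
This is a finitely generated $\D$-bimodule, because its associated graded embeds in a finitely generated $\C[T^*W\times T^*W]$-module.

Put $D_n=D'+A+n\operatorname{div}(\chi)$, with $n\gg0$. Along resonant rays with $\chi(\beta)<0$, the coefficients of both $D_n$ and $D'$ are less than $-(c+\rho)(\beta)$. Along the other resonant rays, both are at least $-(c+\rho)(\beta)$. So the inclusions of $\cK_c(\min(D_n,D'))$ in $\cK_c(D_n)$ and in $\cK_c(D')$ are quasi-isomorphisms. The terms of $\cK_c(D_n)$ are those of $\cK_c(D'+A)$ multiplied by $\chi^{-n}$, so they too have no higher cohomology. It follows that the image of $\HH^0(\cK_c(D'))$ in $\HH^0(\cK_c(\infty))$ equals the image of $\chi^{-n}B$, for every $n\gg0$.

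Choose finitely many bimodule generators $\theta_j(g)\kappa\,dg$ of $B$. Choose a finite-dimensional representation $R$ whose matrix coefficients include all the functions on $G$ occurring in the $\theta_j$. By Schur orthogonality, $\int_G\chi(g)^{-n}\theta_j(g)g^{-1}m=0$ unless the representation generated by $m$ shares a constituent with $R\otimes\chi^{-n}$. For $n\gg0$ no $m\in M$ has this property, by Lemma \ref{lem:types}. Thus $\pi$ kills a set of generators of $\chi^{-n}B$, and so it kills $\chi^{-n}B$.
\end{proof}

\section{Passage to the Classical Limit}\label{sec:hodge}

For rational $c$, define
\[
D_c=\sum_\beta\lfloor-(c+\rho)(\beta)\rfloor E_\beta,\qquad
\sC_c=\gr\cK(D_c)\big/\gr\cK(D_c-E(c)).
\]
The divisor $D_c$ fits $c$. For small rational $\epsilon>0$,
\begin{equation}\label{eq:eps}
D_{c-\epsilon\chi}=D_c-E(c).
\end{equation}
Call a filtered complex $\cK$ \emph{strict} if all the maps $\HH^i(F_p\cK)\to\HH^i(\cK)$ are injective. In that case $\gr\HH^i(\cK)=\HH^i(\gr\cK)$. We use two results of Saito.
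\begin{enumerate}
\item[(S1)] Let $\cL$ be a line bundle on $X$ with a logarithmic connection of finite monodromy and residues in $[0,1]$. Extend $\cL|_G$ by $j_!$ across the divisors where the residue is $1$, and by $j_*$ across the others. The result $\cM$ is a filtered direct summand of a mixed Hodge module. Up to a shift of filtration, $\Omega_{\log}^{\dim G+\bullet}\otimes\cL\otimes\D_X$ is a filtered resolution of $\omega_X\otimes\cM$.
\item[(S2)] The filtered direct image of a mixed Hodge module under a projective morphism is strict, and its cohomology modules underlie mixed Hodge modules. Morphisms of mixed Hodge modules are strict for the Hodge filtration.
\end{enumerate}
For (S2), see \cite[Theorem 2.14]{S}. For (S1), see \cite[\S3, Proposition 3.11]{S}, and also \cite{MP} and \cite[Theorems 1 and 2]{W}. The cases of $j_*$ and $j_!$ imply the mixed case, because locally $\cM$ is an external product of extensions in one variable.

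\begin{prop}\label{prop:strict}
For rational $c$, the complexes $\cK_c(D_c)$ and $\cC_c(D_c,E(c))$ are strict.
\end{prop}

\begin{proof}
Let $D$ be $D_c$ or $D_c-E(c)$. The connection $d-(c+\rho)$ on $\cL=\cO(D)$ has finite monodromy. Its residues $-m_\beta-(c+\rho)(\beta)$ lie in $[0,1]$, so (S1) gives a module $\cM$. Pull $\cM$ back along the vector bundle $\Gamma\to X$ and push it forward to $X\times W\times W$. The result is $\cM\otimes_{\cO_X}\mathcal H^d_\Gamma(\cO)$, with the tensor product filtration up to shift. Apart from the twist by $\det W^*_{(2)}$, its direct image on $W\times W$ is computed by $\Omega_X^{\dim G+\bullet}\otimes\cM\otimes\cB$.

Both $\Omega_X^{\dim G+\bullet}\otimes\cM\otimes\D_X$ and the complex in (S1) are filtered resolutions of $\omega_X\otimes\cM$ by induced $\D_X$-modules. Since $\gr\cB$ is flat over $\cO_X$, they remain filtered quasi-isomorphic after applying $\otimes_{\D_X}\cB$. So $\cK_c(D)$ computes the filtered direct image, and it is strict by (S2).

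The inclusion $\cK_c(D_c-E(c))\subset\cK_c(D_c)$ is induced by the canonical morphism from the $!$-extension across $E(c)$ to the $*$-extension. By (S2) it induces strict maps on hypercohomology. Comparing the long exact sequences for $F_p$ and for the whole complexes shows that the quotient is strict.
\end{proof}

For $c\in\fc$, consider the rational affine subspace
\[
\ff(c)=\{c'\in\fc\mid c'(\beta)=c(\beta)\text{ for every $\beta$ resonant for }c\}.
\]
These subspaces form a locally finite family. Each $\ff(c)$ contains a rational point $c_0$ with the same resonant rays as $c$.

\begin{prop}\label{prop:classical}
If $\Hinv^\bullet(\sC_{c_0})=0$, then $c$ is not exceptional. Otherwise every point of $\ff(c)$ is exceptional.
\end{prop}

\begin{proof}
For $c'\in\ff(c)$ put $\cC_{c'}=\cC_{c'}(D_{c_0},E(c_0))$, so that $\gr\cC_{c'}=\sC_{c_0}$. If $\Hinv^\bullet(\sC_{c_0})=0$, then $\Hinv^\bullet(\cC_c)=0$. Since $D_{c_0}$ fits $c$ and $E(c_0)=E(c)$, Proposition \ref{prop:largest} shows that $c$ is not exceptional.

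For the second claim, by Proposition \ref{prop:unstable} it suffices to show that every $\cC_{c'}$ is strict. For all $i,p,e$ we have
\[
\dim\HH^i(F_p\cC_{c'})_e\ \le\ \sum_{p'\le p}\dim\HH^i(\gr_{p'}\cC_{c'})_e<\infty,
\]
and strictness means that equality always holds. The right side is independent of $c'$. The left side is upper semicontinuous in $c'$, since the \v Cech complexes form a bounded complex of free $\C[\ff(c)]$-modules with finitely generated cohomology. For rational $c'\in\ff(c)$ close to $c_0$ we have $D_{c'}=D_{c_0}$ and $E(c')=E(c_0)$, so equality holds by Proposition \ref{prop:strict}. Such points are Zariski dense in $\ff(c)$. Hence equality holds everywhere.
\end{proof}

\section{The Euler Characteristic}\label{sec:euler}

For rational $c$, let $h_c(q)$ be the graded Euler characteristic of $\Hinv^\bullet(\gr\cK(D_c))$.

\begin{prop}\label{prop:euler}
For every adapted fan,
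\begin{equation}\label{eq:h}
h_c(q)=\sum_\sigma(-1)^{\dim\sigma}\sum_{\substack{\eta\\ c-\Delta-\eta>0\text{ on }\sigma\smallsetminus0}}\|K^\eta_\sigma\|^2 .
\end{equation}
Consequently $J_c=h_c-h_{c-\epsilon\chi}$, and this is the graded Euler characteristic of $\Hinv^\bullet(\sC_c)$.
\end{prop}

\begin{proof}
We begin with the fan of $X$. Write $D_c=\sum m_\beta E_\beta$, and compute by local cohomology along the orbits. For an equivariant vector bundle $\mathcal E$, the only nonzero local cohomology sheaf of $\mathcal E(D_c)$ along $O_\sigma$ is in degree $\dim\sigma$. It has an exhaustive filtration whose quotients are the bundles $\mathcal E(\sum_{\beta\in\sigma}n_\beta E_\beta)|_{O_\sigma}$, with $n_\beta>m_\beta$ for each ray $\beta$ of $\sigma$.

Let $\fn$, $\fn^-$, $\mathfrak l$ be the Lie algebras of $U_\sigma^+$, $U_\sigma^-$, $L_\sigma$. By (X3), the invariant cohomology of a bundle on $O_\sigma$ is the $L_\sigma\times S_\sigma$-invariant part of the cohomology of $\fn\oplus\fn^-$ with coefficients in the fiber at $x_\sigma$. Use the subscripts $(1)$ and $(2)$ for the actions of $(ls,l)$ through $ls$ and through $l$. By \eqref{eq:fiber} and (X3), the representations of $L_\sigma\times S_\sigma$ that occur are:
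\begin{align*}
\Gamma^*\oplus\cN:&\quad (W_+^*\oplus W_-)_{(1)}\oplus(W_-^*\oplus W_+)_{(2)}\oplus W_0\oplus W_0^*,\\
\det\cN\otimes\det W^*_{(2)}:&\quad (\det W_-)_{(1)}\otimes(\det W_-^*)_{(2)},\\
\cT:&\quad \fn^-_{(1)}\oplus\fn_{(2)}\oplus\mathfrak l,\\
\text{Lie algebra cochains}:&\quad \textstyle\bigwedge^\bullet\big(\fn^*_{(1)}\oplus(\fn^-)^*_{(2)}\big).
\end{align*}
Also $\Omega^{\dim G-k}_{\log}=\det\cT^*\otimes\bigwedge^k\cT$. Let $\delta$ be the weight of $\det W_-^*\otimes\det\fn^*$, so that $\delta=\Delta+\rho$ on $\sigma$. By \eqref{eq:grB}, the factors marked $(2)$ have total graded virtual character $e^\delta K_\sigma$. Those marked $(1)$ have character $\overline{e^\delta K_\sigma}$. The unmarked factors, together with the Weyl integration measure of $L_\sigma$, give $\sm_\sigma$.

By (X2), the diagonal copy of $L_\sigma$ acts trivially on the fiber of $\cO(\sum n_\beta E_\beta)$, and $(\beta,1)$ acts with weight $-n_\beta$. Taking $S_\sigma$-invariants therefore selects $\overline{K^\eta_\sigma}$, where $n_\beta=-(\Delta+\rho+\eta)(\beta)$ for each ray $\beta$. Taking $L_\sigma$-invariants then gives $\|K^\eta_\sigma\|^2$. The inequality $n_\beta>m_\beta$ says that $(\Delta+\eta)(\beta)<c(\beta)$. Only finitely many $\eta$ contribute, and \eqref{eq:h} follows for this fan.

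Any two adapted fans have a common smooth refinement. It remains to check that the right side of \eqref{eq:h} is unchanged by such a refinement. Fix $\sigma\neq0$, and let $\tau$ run over the new cones whose relative interiors lie in that of $\sigma$. Then $K_\tau=K_\sigma$ and $\sm_\tau=\sm_\sigma$. The $K^\eta_\sigma$ for distinct $\eta$ are orthogonal, because all exponents in $\sm_\sigma$ vanish on $\sigma$. So it suffices to prove, for a linear function $\lambda$ on $\sigma$, that
\[
\sum_{\tau:\ \lambda>0\text{ on }\tau\smallsetminus0}(-1)^{\dim\tau}=
\begin{cases}(-1)^{\dim\sigma}&\text{if }\lambda>0\text{ on }\sigma\smallsetminus0,\\0&\text{otherwise.}\end{cases}
\]
Let $P$ be a polytopal cross-section of $\sigma$, triangulated by the refinement, and let $P^+=\{\lambda>0\}\subseteq P$. Each of $P^+$ and $P^+\cap\partial P$ deformation retracts onto the union of the simplices it contains. So the sum is the topological Euler characteristic of $P^+\cap\partial P$ minus that of $P^+$. If $P^+=P$, this is $(-1)^{\dim\sigma}$. Otherwise the two sets are both empty or both contractible.

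The last assertion follows from \eqref{eq:J}, \eqref{eq:h} and \eqref{eq:eps}.
\end{proof}

Propositions \ref{prop:classical} and \ref{prop:euler} together prove Theorem \ref{thm:general}.

\section{The Criterion for Flat Moment Maps and for Affine Varieties}\label{sec:main}

\subsection{Positivity}
We prove Theorem \ref{thm:flat}(1). Assume that $\mu$ is flat and $c$ is rational. Write
\[
\sK=\gr\cK(D_c),\qquad\sK'=\gr\cK(D_c-E(c)),\qquad\sC=\sC_c=\sK/\sK'.
\]
By Lemma \ref{lem:open} and Proposition \ref{prop:strict}, $\Hinv^i(\sK)=0$ for $i\ne0$. By \eqref{eq:eps}, the same argument at the twist $c-\epsilon\chi$ gives $\Hinv^i(\sK')=0$ for $i\ne0$.

Introduce a variable $z$ of degree $2$. Define $\sK[z]$, $\sK'[z]$ and $\sC[z]$ by tensoring with $\C[z]$ and subtracting $z\,d\log\chi\wedge$ from the differential. Consider the long exact sequence for multiplication by $z$ on $\sK[z]$. For $i\neq0$ it shows that $z$ is surjective on $\Hinv^i(\sK[z])$. The grading is bounded below, so this module is zero. It then shows that $\Hinv^0(\sK[z])$ is $z$-torsion-free, with Hilbert series $h_c/(1-q^2)$. The same holds for $\sK'[z]$, with Hilbert series $h_{c-\epsilon\chi}/(1-q^2)$.

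The complex $\sC[z]$ has a finite filtration with one quotient for each component $E_\beta$ of $E(c)$. On that quotient, the homotopy of Lemma \ref{lem:residue} shows that $\chi(\beta)z$ acts as zero on cohomology. Hence $\Hinv^\bullet(\sC[z])$ is killed by a power of $z$. In particular, the map $\Hinv^0(\sK'[z])\to\Hinv^0(\sK[z])$ has torsion kernel, so it is injective. We conclude that
\begin{equation}\label{eq:pos}
\Hinv^i(\sC[z])=0\ \text{ for }i\ne0,\qquad
\Hinv^0(\sC[z])\text{ has Hilbert series }\frac{J_c}{1-q^2}.
\end{equation}
This gives nonnegativity. If $J_c=0$, then $\Hinv^\bullet(\sC[z])=0$, and hence $\Hinv^\bullet(\sC)=0$. If $J_c\ne0$, then $\Hinv^\bullet(\sC)\neq0$ by Proposition \ref{prop:euler}. Theorem \ref{thm:general} now gives (1). \qed

\subsection{Hyperplanes}
We prove Theorem \ref{thm:flat}(2). Let $c$ be exceptional, and choose $c_0$ as in Proposition \ref{prop:classical}. Then $c_0$ is exceptional, so $J_{c_0}\ne0$.

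Choose $c_1\in\fc$ lying on no proper rational affine subspace, and form the complex $\cC_{c_1+z\chi}(D_{c_0},E(c_0))$ over $\C[z]$. If $z$ is placed in filtration degree $1$, the associated graded complex is $\sC_{c_0}[z]$. By \eqref{eq:pos}, the invariant hypercohomology of $\cC_{c_1+z\chi}$ is a nonzero module $Y$, concentrated in degree $0$. By Lemma \ref{lem:residue}, $Y$ is killed by the nonzero polynomial
\[
\prod_{E_\beta\subseteq E(c_0)}\big((c_1+z\chi)(\beta)-c(\beta)\big).
\]
So for some factor, with root $z_0$, the operator $z-z_0$ is not injective on $Y$. The specialization at $c_2=c_1+z_0\chi$ therefore has nonzero invariant hypercohomology. By Proposition \ref{prop:unstable}, $c_2$ is exceptional.

Let $H$ be the rational hyperplane $\{c'\mid c'(\beta)=c(\beta)\}$ attached to this factor. It contains $c$. The point $c_2$ is the projection of $c_1$ to $H$ along $\chi$, so it lies on no proper rational affine subspace of $H$. Thus $\ff(c_2)=H$, and $H\subseteq\Exc$ by Proposition \ref{prop:classical}.

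Finally, $J_{c'}\neq0$ at every rational point $c'$ of $H$. Formula \eqref{eq:J} for the fan $\Sigma_W$ shows that each such point lies on one of the hyperplanes listed in the theorem. Those hyperplanes form a locally finite family, so $H$ is one of them. \qed

\subsection{Affine Varieties}\label{sec:slices}
We prove Theorem \ref{thm:affine}. Fix $c$. Take $n$ so large and divisible that Lemma \ref{lem:Qn} applies to $(G,W)$ and to each of the finitely many pairs $(G_x,N_x)$. In each case the twist is then exceptional exactly when $Q_n\neq0$.

Let $x$ have closed orbit. Luna's theorem \cite{Lu} provides a smooth affine $G_x$-stable subvariety $Z\ni x$ and equivariant maps
\[
G\times_{G_x}Z\to W,\qquad Z\to N_x,\quad x\mapsto0,
\]
each of which is the base change of an \'etale map of affine quotients. Such a base change commutes with forming $M_c$, taking isotypic parts, and generating $\D$-submodules. So it commutes with forming $Q_n$.

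Restriction to $Z$ is an equivalence between twisted $G$-equivariant $\D$-modules on $G\times_{G_x}Z$ and twisted $G_x$-equivariant $\D$-modules on $Z$. It restricts the character $c+\rho$ and preserves the functors $\Hom(\chi^{-n},-)$ for $n\geq0$. It therefore preserves $M_c$, and also $Q_n$, which is the largest quotient of $M_c$ with no $\chi^{-n}$-isotypic part. The restriction of $\rho$ is the corresponding character for $N_x$, because $G_x^\circ$ acts trivially on $\det(\fg/\fg_x)$.

Hence $x$ lies in the support of $Q_n(W)$ if and only if $0$ lies in the support of $Q_n(N_x)$. The first support is closed and $G$-stable, so it is nonempty if and only if it contains a closed orbit. The second is closed and conical, so it is nonempty if and only if it contains $0$.

The groups $G_x$ and $G_x^\circ$ have the same unstable locus and the same $\D$-module $M_c$. If $M_c/I$ is a nonzero unstable quotient for $G_x^\circ$, intersecting the finitely many translates of $I$ gives one for $G_x$. So the two groups have the same exceptional twists among those restricted from $G$. This proves the first assertion.

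The zero fiber of the moment map for $G\times_{G_x}Z$ is induced from the zero fiber for $Z$. So if $\mu$ is flat, the zero fiber for $N_x$ has the expected dimension at the origin. It is a cone, so it has the expected dimension everywhere, and the moment map of $N_x$ is flat. The hyperplanes of Theorem \ref{thm:flat}(2) pull back to hyperplanes in $\fc$, because $\chi(\beta)\ne0$. \qed

\section{Examples}\label{sec:examples}

\begin{example}[Binary cubics]
Let $G=\operatorname{GL}_2$, $W=\Sym^3\C^2$ and $\chi=\det^{-1}$. Write twists as $c\cdot\operatorname{tr}$ with $c\in\C$. There are four orbits, so $\mu^{-1}(0)$ has dimension $4$ and $\mu$ is flat. The rays of $\Sigma_W$ with $\chi(\beta)<0$ are $(1,1)$, $(1,0)$ and $(2,-1)$. The values of $\Delta$ on them are $6$, $2$ and $3$.

For the ray $(1,1)$ and for the two-dimensional cones, $\Psi^0_\sigma$ is empty. Their terms in \eqref{eq:J} are therefore polynomials divisible by $(1-q^2)^2$. For each of the other two rays, $\Psi^0_\sigma=\{\pm w\}$ and $K^\eta_\sigma=e^\nu\sum_ja_j(q)e^{jw}$, so that
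\[
\|K^\eta_\sigma\|^2=(1-q^2)\sum_{i,j}a_ia_j\,q^{|i-j|}.
\]
Thus $J_c/(1-q^2)$ is a polynomial. Its value at $q=1$ is $u_{c-2}^2+v_{c-3}^2$, where
\begin{align*}
\sum u_kt^k&=\frac{(1-t)^2}{(1-t)(1-t^2)(1-t^3)}=\frac{1-t+t^2}{1-t^6},\\
\sum v_kt^k&=\frac{(1-t^3)^2}{(1-t^3)^2(1-t^6)}=\frac1{1-t^6}.
\end{align*}
The coefficients of this polynomial are nonnegative, so it is zero exactly when this value is zero. Hence
\[
\Exc=\{2,3,4\}+6\,\Z_{\ge0}.
\]
By comparison, the Kirwan--Ness subgroup $(1,1)$ alone makes \cite{MN1} exclude all of $3+\frac32\Z_{\ge0}$.

As a check, the values at $c=2,3,4$ are $1,2,1$. Under the substitution $c=-6s-3$, they are the multiplicities of the roots of the $b$-function $(s+\frac56)(s+1)^2(s+\frac76)$ of the discriminant \cite{Sh}.
\end{example}

\begin{example}[A smooth quotient]
Let $G=\mathbb G_m^2$ act on $\C^3$ with weights $(1,0)$, $(0,1)$, $(1,1)$, and let $\chi=(-1,-2)$. The GIT quotient is the minimal resolution of the $A_2$ singularity. For the standard inner product, $(1,2)$ is a Kirwan--Ness subgroup, so \cite{MN1} excludes the lines $c_1+2c_2\in3+\Z_{\ge0}$. The rays of $\Sigma_W$ are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. By Theorem \ref{thm:flat}(2), each of these lines contains only a discrete set of exceptional twists.
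\end{example}

\begin{example}[A non-flat moment map]
Let $G=\operatorname{GL}_2\times\operatorname{GL}_2$ act on $\C^2\oplus\C^2$, and let $\chi=\det\boxtimes\det$. There are four orbits, and their stabilizers are connected. The simple twisted equivariant modules are the external products of the structure sheaf or the delta module on each factor, twisted by characters. All of them are unstable, and each of the four underlying $\D$-modules has invariants for exactly one twist. So $\Exc$ consists of the four points $(\pm\frac12,\pm\frac12)$ of the plane $\fc$. Thus Theorem \ref{thm:flat}(2) fails without flatness.
\end{example}

\end{document}
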